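# The Exact Threshold for Equilibrium among Competing Pairwise Contests

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the two-stage game of Deng, Gan, Li, Li and Qi, in which designers split prize budgets among biased two-player contests and contestants then split their efforts. For lottery contests, they proved that a subgame perfect equilibrium (SPE) exists if no contestant owns more than half of the total effort. We determine all pure SPEs of every instance with at least two designers, for every Tullock exponent $r\in(0,1]$. All equilibria have one explicit form. With three or more contestants, they exist if and only if a single concentration index is at most an explicit threshold, which lies between $4/r^2-1$ and $4/r^2$. For lottery contests, this raises the constant $1/2$ to $2/3$ and shows that $2/3$ is optimal, so an SPE need not exist. Finally, every instance has a profile in which no designer can raise her utility by a factor of more than $5/4$.

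## 1 Introduction

Contest organizers often draw on a common pool of participants. Effort spent in one tournament cannot be spent in another, so the organizers compete through their prizes, invitations and rules. A basic question is whether this competition has a stable outcome.

Deng et al. (2024) formalized the question for pairwise lottery contests. Contestant $i$ has total effort $T_i$, and designer $j$ has prize budget $B_j$. In their *divisible prize model*, a designer may fund any number of two-player contests, and she wants to attract as much effort as possible. Their Theorems 11 and 12 give an equilibrium when
$$\max_i T_i\le \tfrac12\sum_i T_i .$$
In this equilibrium, the prize money offered to a contestant is proportional to her total effort. That is impossible when one contestant is stronger than all others together, because each of her contests needs an opponent. Their work leaves open whether an equilibrium exists in this case, and whether there are other equilibria when the condition holds. They also ask for an extension to Tullock contests.

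In this paper we settle these questions for the divisible prize model, over the whole concave range $0<r\le 1$ of the Tullock exponent.

### 1.1 Our Contributions

Let contestant 1 and designer 1 be the largest. Put $T=\sum_iT_i$, $T_{-1}=T-T_1$ and $B=\sum_jB_j$. Existence is governed by the *concentration index*
$$\rho=\frac{B_1}{B}\cdot\frac{T}{T_{-1}} .$$
For at least two designers, our results are as follows.

- **Structure.** Every designer equilibrium is *canonical*: prizes follow a capped proportional rule, and all contests have even odds (Theorem 1). In particular, equilibrium utilities are unique. This gives the converse of Theorem 11 of Deng et al. (2024).
- **Existence.** With two contestants, an equilibrium always exists. With more, it exists if and only if $\rho\le\rho^*$ (Theorem 2). The threshold $\rho^*\in[4/r^2-1,\,4/r^2]$ depends only on $r$, $B_1/B$ and $\min_iT_i/T_{-1}$.
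- **Lottery contests.** For $r=1$, the threshold is algebraic and existence can be decided in polynomial time. An equilibrium exists whenever $T_1\le\frac23T$, and no larger constant works (Theorem 3).
- **Approximation.** In every instance, a designer who deviates from a canonical profile gains a factor of at most $5/4$. For $r=1$ this bound on canonical profiles is tight (Theorem 4).

Complete proofs are given in the appendix.

### 1.2 Related Works

The closest work is Deng et al. (2024). Besides the model, we take from it the description of contestant equilibria by multipliers, the use of balancing biases, an interval construction of prize allocations, and the Cauchy–Schwarz argument for the case $T_1\le T/2$. Their own nonexistence example concerns designers who may hold only one contest. Competition in biases with two fixed contestants is studied by Wang, Wu, and Xing (2023). Our reduction to a one-variable problem adapts the half-convex extension of Jensen's inequality due to Cîrtoaje and Baiesu (2011). Our variables obey an additional coupling constraint, so we prove the version we need.

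**Blotto Games and Conflict Networks.** The second stage generalizes the lottery Blotto game of Friedman (1958); see Li and Zheng (2022) for the two-contestant case. Franke and Öztürk (2015) study bilateral conflicts on a network. Xu, Zenou, and Zhou (2022) prove general existence and uniqueness results for conflict networks. The facts in Section 3 are of this standard kind.

**Competition among Contests.** Azmat and Möller (2009) and Deng et al. (2023) study competing designers when each contestant enters one contest. In the present model a contestant divides her effort, so one designer's prizes change the odds in her rivals' contests. This effect is what can destroy equilibrium.

## 2 Model and Preliminaries

There are $n\ge2$ contestants with total efforts $T_1\ge\dots\ge T_n>0$, and $m\ge2$ designers with budgets $B_1\ge\dots\ge B_m>0$. (A single designer collects all the effort by using the canonical strategy of Section 4.) Fix $r\in(0,1]$.

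A contest $C$ consists of a pair of contestants $S_C=\{i,k\}$, a prize $R_C>0$, and biases $\alpha_{C,i},\alpha_{C,k}>0$. Given efforts $x_{i,C},x_{k,C}\ge0$, contestant $i$ wins with probability
$$p_{i,C}=\frac{(\alpha_{C,i}x_{i,C})^r}{(\alpha_{C,i}x_{i,C})^r+(\alpha_{C,k}x_{k,C})^r},$$
or with probability $1/2$ if both efforts are zero. The case $r=1$ is the lottery contest.

The game has two stages.

1. Simultaneously, each designer $j$ chooses a finite family $\mathcal C_j$ of contests with total prize at most $B_j$.
2. Having seen these choices, each contestant $i$ distributes at most $T_i$ units of effort over the set $\mathcal A(i)$ of contests inviting her. The contestants also move simultaneously.

Contestant $i$ has utility $u_i=\sum_{C\in\mathcal A(i)}R_Cp_{i,C}$. A designer's utility is the total effort in her contests. A *contestant equilibrium* is a pure Nash equilibrium of the second stage.

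**Definition 1.** A profile $(\mathcal C_1,\dots,\mathcal C_m)$ is a *designer equilibrium* if it has a contestant equilibrium $\vec x$ with the following property: no designer gets more than she does at $\vec x$ in any contestant equilibrium that follows a unilateral deviation of hers. The profile together with $\vec x$ is an *SPE*.

This is the definition of Deng et al. (2024). The usual notion of SPE is weaker, since it requires only one unprofitable continuation after each deviation. Every deviation that we construct has a unique continuation, so our results hold under both notions.

We use the functions
$$q(z)=\frac{4z^r}{(1+z^r)^2},\qquad d(z)=1-q(z),\qquad g(z)=\frac{q(z)}z\qquad(z>0).$$
Note that $q(z)=q(1/z)\le1$, with equality only at $z=1$. When $r=1$ we also allow $z=0$, with $q(0)=0$ and $g(0)=4$.

## 3 Contestant Equilibrium

For a contest between $i$ and $k$, write $q_C=4p_{i,C}p_{k,C}\in[0,1]$. For a vector $\vec\lambda$ with $\lambda_i,\lambda_k>0$, write
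$$q_C(\vec\lambda)=q\Big(\frac{\alpha_{C,i}\lambda_k}{\alpha_{C,k}\lambda_i}\Big).$$
The biases are *balancing at* $\vec\lambda$ if $\alpha_{C,i}:\alpha_{C,k}=\lambda_i:\lambda_k$, that is, if $q_C(\vec\lambda)=1$.

The first lemma describes an equilibrium by the contestants' marginal utilities, scaled by $4/r$. For $r=1$ it is due to Deng et al. (2024).

**Lemma 1.** *Every contestant equilibrium has a multiplier vector $\vec\lambda\in\mathbb R^n_{\ge0}$ such that*
$$\lambda_iT_i=\sum_{C\in\mathcal A(i)}R_Cq_C\quad\text{for all }i,\tag{1}$$
*and every contest $C$, with $S_C=\{i,k\}$, is of one of two types:*

1. *Regular: $\lambda_i,\lambda_k>0$, $q_C=q_C(\vec\lambda)$, and $\lambda_ix_{i,C}=\lambda_kx_{k,C}=R_Cq_C$.*
2. *Degenerate: $r=1$, $q_C=0$ and, after possibly swapping $i$ and $k$, we have $\lambda_i=0<\lambda_k$ and $x_{i,C}\ge 4R_C\alpha_{C,k}/(\alpha_{C,i}\lambda_k)$.*

Summing (1) over the contestants gives
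$$\sum_i\lambda_iT_i=2\sum_CR_Cq_C\le2B.\tag{2}$$
Conversely, a positive solution of (1) determines the outcome.

**Lemma 2.** *A contestant equilibrium always exists. If $\vec\lambda\in\mathbb R^n_{>0}$ satisfies $\lambda_iT_i=\sum_{C\in\mathcal A(i)}R_Cq_C(\vec\lambda)$ for all $i$, then $x_{i,C}=R_Cq_C(\vec\lambda)/\lambda_i$ is the only contestant equilibrium.*

## 4 Structure of Designer Equilibrium

In this section we show that only one kind of profile can be an equilibrium. Call contestant 1 *dominant* if $T_1>T_{-1}$. If she is not dominant, let $\pi_i=2T_i/T$ for all $i$. If she is dominant, let $\pi_1=1$ and $\pi_i=T_i/T_{-1}$ for $i\ge2$. In both cases $0<\pi_i\le1$ and $\sum_i\pi_i=2$. Put
$$\lambda_i^*=B\pi_i/T_i .$$

**Definition 2.** A strategy of designer $j$ is *canonical* if her contests inviting $i$ have total prize $B_j\pi_i$ for every $i$, and all her biases are balancing at $\vec\lambda^*$. A profile is canonical if all its strategies are.

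A canonical strategy spends the whole budget. If contestant 1 is dominant, it therefore invites her to every contest.

**Lemma 3.** *Every designer has a canonical strategy with at most $n$ contests. A canonical profile has a unique contestant equilibrium, in which designer $j$ gets $B_jT/B$ and contestant $i$ gets $B\pi_i/2$.*

A designer can obtain this proportional share against any strategies of her rivals. Unless their combined behavior is canonical, she can obtain more.

**Lemma 4.** *Fix the contests of all designers other than $j$, and let $c_i$ be the total prize of those inviting $i$. Designer $j$ has a response with a unique contestant equilibrium, in which she gets at least $B_jT/B$. She gets strictly more unless $c_i=(B-B_j)\pi_i$ for all $i$ and all her rivals' biases are balancing at $\vec\lambda^*$.*

The proportional shares add up to all the available effort. This forces equality in Lemma 4 at any equilibrium.

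**Theorem 1.** *Every designer equilibrium is canonical.*

## 5 Existence of Designer Equilibrium

It remains to decide when canonical profiles are stable. We state the threshold, analyze the deviations that lead to it, and then specialize to lottery contests.

### 5.1 The Threshold

Let $n\ge3$, and put
$$\beta=1-\frac{B_1}{B}\in(0,1),\qquad w=\frac{T_n}{T_{-1}}\in\big(0,\tfrac12\big].$$
For $z<1$ and a function $\varphi$, define
$$z^+=1+\frac{w(1-z)}{1-w},\qquad \langle\varphi\rangle_z=w\,\varphi(z)+(1-w)\,\varphi(z^+).$$
Thus $\langle\cdot\rangle_z$ averages over a two-point distribution with mean 1. Define
$$Z=\big\{z\in(0,1):\ \beta\,(g(z)+\langle d\rangle_z)\le1\big\},\qquad
\rho^*=1+\inf_{z\in Z}\frac{\langle g\rangle_z-1}{\langle d\rangle_z}.\tag{3}$$
The function $g(z)+\langle d\rangle_z$ decreases to 1 as $z\uparrow1$. Hence $Z$ is a nonempty interval with right endpoint 1.

**Theorem 2 (Main theorem).** *Let $r\in(0,1]$ and $m\ge2$.*

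1. *If $n=2$, or if $n\ge3$ and $\rho\le\rho^*$, then the designer equilibria are exactly the canonical profiles.*
2. *If $n\ge3$ and $\rho>\rho^*$, then there is no designer equilibrium.*

*Moreover, $4/r^2-1\le\rho^*\le4/r^2$.*

Equilibrium can fail for the following reason. By moving prize money among the weak contestants, a large designer changes their marginal utilities. She rebalances her own contests, while her rivals' contests become lopsided. The dominant contestant then moves effort to the deviator. The theorem shows that it suffices to test one family of such moves, which take prize money from the weakest contestant and spread it proportionally over the other weak contestants.

### 5.2 Deviations from a Canonical Profile

Suppose that designer $j$ deviates from a canonical profile. Fix any resulting contestant equilibrium, with multipliers $\vec\lambda$. Let $\beta_j=1-B_j/B\ge\beta$, and let $F$ be the total effort in her rivals' contests. She gets at most $T-F$, so the deviation is unprofitable if $F\ge\beta_jT$.

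Without a dominant contestant, the argument of Deng et al. (2024) extends to all $r\le1$.

**Lemma 5.** *If contestant 1 is not dominant, then $F\ge\beta_jT$.*

For the rest of this subsection, assume that contestant 1 is dominant. Put $w_i=T_i/T_{-1}$ for $i\ge2$. For a vector $(z_2,\dots,z_n)$, write
$$\mathbb E\varphi=\sum_{i\ge2}w_i\varphi(z_i),\qquad \mathbb Ez=\sum_{i\ge2}w_iz_i,\qquad X=\frac{1+\mathbb Ez}2 .$$
When $\lambda_1>0$, define $u>0$ and $z_i\ge0$ by
$$\lambda_1=u\lambda_1^*,\qquad\lambda_i=uz_i\lambda_i^*\quad(i\ge2).\tag{4}$$

**Lemma 6.** *If $\lambda_1=0$, then $F\ge\beta_jT$. If $\lambda_1>0$, then $z_i=0$ is possible only for $r=1$, and*
$$\mathbb Ez\ge1,\qquad uX\le1-\beta_j\mathbb Ed,\qquad \beta_j\,g(z_i)\le u\quad(i\ge2),\tag{5}$$
$$F\ge\frac{\beta_j}{u}\big(T_1\,\mathbb Eq+T_{-1}\,\mathbb Eg\big).\tag{6}$$

The next lemma is a converse for the case in which the first two constraints in (5) are tight.

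**Lemma 7.** *Let $z_2,\dots,z_n>0$ satisfy $\mathbb Ez=1$ and $\beta_j(g(z_i)+\mathbb Ed)\le1$ for all $i$. Put $u=1-\beta_j\mathbb Ed$. Then designer $j$ has a deviation with a unique contestant equilibrium, in which all effort is spent and (6) holds with equality.*

The main step is to pass from all vectors allowed by Lemma 6 to the two-point family in (3).

**Lemma 8.** *Let $n\ge3$ and $2\le\theta\le\rho^*$. Let $z_2,\dots,z_n$ be nonnegative, and positive if $r<1$. If $\mathbb Ez\ge1$ and $\beta(g(z_i)+\mathbb Ed)\le1$ for all $i$, then*
$$X\big(\mathbb Eg+(\theta-1)\mathbb Eq\big)\ge\theta.\tag{7}$$
*For $n=2$, inequality (7) holds for all $\theta\ge2$ and $z_2\ge1$.*

### 5.3 Lottery Contests

For $r=1$, the infimum in (3) can be evaluated.

**Theorem 3.** *Let $r=1$, $n\ge3$ and $m\ge2$. Put $\nu=w/(1-w)$, and let $\delta^*$ be the largest $\delta\in(0,\frac12]$ with*
$$\frac{1+w\delta^2}{(1-\delta)^2}+\frac{w\nu\delta^2}{(1+\nu\delta)^2}\le\frac1\beta .\tag{8}$$
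*Then*
$$\rho^*=\frac{4-2(1-\nu)\delta^*}{1+\nu(\delta^*)^2}.$$
*Consequently:*

1. *For rational inputs, the existence of a designer equilibrium is decidable in polynomial time.*
2. *Given the total efforts, a designer equilibrium exists for all budget vectors if and only if*
$$\frac{T}{T_{-1}}\le\frac{12-8w}{4-3w}.$$
3. *A designer equilibrium exists whenever $T_1\le\frac23T$. For every $n\ge3$, $m\ge2$ and $c\in(\frac23,1)$, some instance with $T_1=cT$ has none.*

**Example.** Take $r=1$, total efforts $(15,1,1)$ and budgets $(1,1)$. Then $\rho=17/4>4$, so there is no designer equilibrium.

The failure can be checked directly. A canonical designer offers prize $1/2$ to each of the pairs $\{1,2\}$ and $\{1,3\}$, with biases $2:15$, and gets $17/2$. She can instead offer $11/300$ to $\{1,2\}$ with biases $4:15$, and $289/300$ to $\{1,3\}$ with biases $4:45$. This is the deviation of Lemma 7 with $(z_2,z_3)=(\frac12,\frac32)$ and $u=\frac{433}{450}$. It yields $3697/433>17/2$.

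## 6 Approximate Designer Equilibrium

Above the threshold, the gain from a deviation remains bounded, however unequal the players are.

**Theorem 4.** *In every instance and for every $r\in(0,1]$, a designer $j$ who deviates from a canonical profile gets at most $\frac54\cdot B_jT/B$ in every resulting contestant equilibrium. For $r=1$, the constant $5/4$ cannot be lowered.*

## 7 Conclusion and Future Work

We have determined the pure designer equilibria of the divisible prize model for all concave Tullock contests. They are the canonical profiles when the concentration index is at most the threshold, and there are none when it is larger.

Two questions remain. The first is whether the designers have a mixed equilibrium above the threshold. The second is whether a similar threshold governs contests with more than two participants, a setting proposed by Deng et al. (2024).

# Appendix

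## A Missing Proofs in Section 3

### A.1 Proof of Lemma 1

In equilibrium, no contest has two zero efforts. Otherwise a participant could gain $R_C/2$ by moving an arbitrarily small effort there, at an arbitrarily small loss elsewhere.

If $x_{i,C}>0$, the marginal utility of $i$ in $C$ is $rR_Cq_C/(4x_{i,C})$, which is finite. If $x_{k,C}=0<x_{i,C}$, the marginal utility of $k$ in $C$ is infinite for $r<1$, and equals $R_C\alpha_{C,k}/(\alpha_{C,i}x_{i,C})$ for $r=1$. So zero efforts occur only when $r=1$.

Let $\lambda_i$ be $4/r$ times the largest marginal utility of $i$, and let $\lambda_i=0$ if she is not invited anywhere. By optimality, the largest marginal utility is attained wherever her effort is positive. Hence $\lambda_ix_{i,C}=R_Cq_C$ for all $C\in\mathcal A(i)$, both sides being zero if $x_{i,C}=0$. If $\lambda_i>0$, she spends all her effort. Summing over $C$ gives (1).

If both efforts in $C$ are positive, then $\lambda_i,\lambda_k>0$ and $x_{i,C}/x_{k,C}=\lambda_k/\lambda_i$, so $C$ is regular. If $x_{k,C}=0<x_{i,C}$, then $q_C=0$, $\lambda_i=0$ and $\lambda_k\ge4R_C\alpha_{C,k}/(\alpha_{C,i}x_{i,C})$, so $C$ is degenerate. ∎

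### A.2 Proof of Lemma 2

**Existence.** For $r=1$, every finite family of contests has a contestant equilibrium by Theorem 3 of Deng et al. (2024).

Let $r<1$, and let $K$ be the number of contests. Restrict all efforts to be at least $\epsilon$, where $0<\epsilon<T_n/K$. The restricted game has compact convex strategy sets and continuous utilities that are concave in each player's own strategy. It therefore has a pure equilibrium (Rosen 1965).

In that equilibrium each invited contestant spends all her effort, so one of her efforts is at least $T_n/K>\epsilon$. Her marginal utility there is at most $\Lambda=K\max_CR_C/T_n$. By optimality, all her marginal utilities are at most $\Lambda$.

In a contest with $x_{i,C}\le x_{k,C}$, the marginal utility of $i$ is at least
$$\frac{rR_C\,\alpha_{C,i}^r\alpha_{C,k}^r}{(\alpha_{C,i}^r+\alpha_{C,k}^r)^2}\;x_{i,C}^{\,r-1}\,T_1^{-r}.$$
Thus all efforts have a positive lower bound independent of $\epsilon$. For small $\epsilon$ the restrictions are slack, and by concavity the profile is an equilibrium of the unrestricted game.

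**Uniqueness.** The stated profile $\vec x$ is positive and spends all effort. It gives contestant $i$ the marginal utility $r\lambda_i/4$ in each of her contests. Her utility is strictly concave against positive efforts, so $x_i$ is her unique best response.

Let $\vec x'$ be any contestant equilibrium. Since the two winning probabilities in a contest sum to 1,
$$\sum_i\big[u_i(x_i',\vec x_{-i})+u_i(x_i,\vec x'_{-i})\big]=2\sum_CR_C=\sum_i\big[u_i(\vec x)+u_i(\vec x')\big].$$
Each term on the left is at most the corresponding term on the right, so all these inequalities are equalities. Hence $x_i'$ is a best response to $\vec x_{-i}$, and $x'_i=x_i$. ∎

## B Missing Proofs in Section 4

### B.1 Proof of Lemma 3

We use the interval construction of Deng et al. (2024). Partition $[0,2)$ into half-open intervals $I_1,\dots,I_n$ of lengths $\pi_1,\dots,\pi_n$. Since $\pi_i\le1$, the points $y$ and $y+1$ lie in different intervals for every $y\in[0,1)$.

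The endpoints, reduced modulo 1, cut $[0,1)$ into at most $n$ pieces. On each piece, the indices with $y\in I_i$ and $y+1\in I_k$ are constant. Hold a contest between $i$ and $k$ whose prize is $B_j$ times the length of the piece, with biases $\lambda_i^*,\lambda_k^*$. This strategy is canonical.

In a canonical profile, $q_C(\vec\lambda^*)=1$ and $\sum_{C\in\mathcal A(i)}R_C=B\pi_i=\lambda_i^*T_i$. So Lemma 2 applies with $\vec\lambda^*$. Designer $j$ gets $\sum_iB_j\pi_i/\lambda_i^*=B_jT/B$, and every winning probability is $1/2$. ∎

### B.2 Proof of Lemma 4

Let $\mathcal D_i$ be the set of rival contests inviting $i$. Consider the continuous map
$$\vec\lambda\longmapsto\Big(\frac{1}{T_i}\Big[B_j\pi_i+\sum_{C\in\mathcal D_i}R_Cq_C(\vec\lambda)\Big]\Big)_{i\in[n]}.$$
It sends the box $\prod_i[B_j\pi_i/T_i,\ (B_j\pi_i+c_i)/T_i]$ into itself. By Brouwer's theorem it has a fixed point $\vec\lambda$, which is positive.

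Let designer $j$ use the pairs and prizes of a canonical strategy, with biases balancing at $\vec\lambda$. By Lemma 2 the contestant equilibrium is unique. With $y_i=c_i/\pi_i$, her utility is
$$\sum_i\frac{B_j\pi_i}{\lambda_i}\ \ge\ \sum_iT_i\frac{B_j}{B_j+y_i}\ \ge\ \frac{TB_j}{B_j+\frac1T\sum_iT_iy_i}.\tag{9}$$
The first step uses $q_C(\vec\lambda)\le1$, and the second is Jensen's inequality.

For distinct $i,k$ we have $T_i/\pi_i+T_k/\pi_k\le T$. Indeed, without a dominant contestant both ratios equal $T/2$. With one, the ratio is $T_1$ for contestant 1 and $T_{-1}<T_1$ for the others. Summing over the rival contests, weighted by their prizes, gives
$$\sum_iT_iy_i\le(B-B_j)T.\tag{10}$$
So her utility is at least $B_jT/B$.

Suppose that equality holds. Strict convexity in the second step of (9), together with equality in (10), gives $y_i=B-B_j$ for all $i$. Equality in the first step gives $q_C(\vec\lambda)=1$ for all rival contests. Then $\lambda_i=B\pi_i/T_i=\lambda_i^*$, so the rivals' biases are balancing at $\vec\lambda^*$. ∎

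### B.3 Proof of Theorem 1

In a designer equilibrium, each designer $j$ gets at least $B_jT/B$ by Lemma 4. The utilities sum to at most $T$, so each gets exactly that amount. Hence the equality conditions of Lemma 4 hold for every $j$.

Since $m\ge2$, every contest is a rival contest for some designer, so all biases are balancing at $\vec\lambda^*$. Let $c_{ij}$ be the total prize that designer $j$ offers to contestant $i$. We have $\sum_{j'\ne j}c_{ij'}=(B-B_j)\pi_i$ for all $j$. Summing over $j$ and dividing by $m-1$ gives $\sum_{j}c_{ij}=B\pi_i$. Subtracting yields $c_{ij}=B_j\pi_i$. ∎

## C Missing Proofs in Section 5

### C.1 A Technical Lemma

For $\theta\ge2$, put
$$\psi=g+(\theta-1)q,\qquad h(z)=\psi(z)+z-1-\theta=g(z)+z-2-(\theta-1)d(z).$$
Then $\psi(1)=\theta$ and $h(1)=0$. When $r=1$, the inequalities below extend to $z=0$ by continuity.

**Lemma 9.**

- (a) *The function $g$ is decreasing. The function $q$ increases on $(0,1]$ and decreases on $[1,\infty)$. Also $q(z)\ge4z/(1+z)^2$.*
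- (b) *We have $g(z)+z-2\ge(4/r^2-2+z)\,d(z)$, with equality if $r=1$. Moreover, $4/r^2-1\le\rho^*\le4/r^2$.*
- (c) *On $[1,\infty)$, $\psi$ is decreasing and $(1+z)\psi(z)$ is nondecreasing.*
- (d) *If $\theta\le4/r^2$, then $\psi\ge\theta$ on $(0,1]$ and $h$ is convex on $[1,\infty)$.*
- (e) *The function $d$ is convex on $[1,2]$.*

*Proof.* Write $s=\frac12\ln z$ and $\tau=\tanh(rs)$. Then $d=\tau^2$ and $q=1/\cosh^2(rs)$.

(a) The monotonicity claims follow from this formula for $q$ and from $g=4z^{r-1}/(1+z^r)^2$. The inequality holds because $4z/(1+z)^2=1/\cosh^2s$.

(b) Let $\ell=z+1/z-2=4\sinh^2s$. Since $|\sinh(rs)|\le r|\sinh s|$,
$$\frac d{1-d}=\sinh^2(rs)\le\frac{r^2\ell}4,\tag{11}$$
with equality if $r=1$. So $\ell\ge(4/r^2+\ell)d$. As $g+z-2=\ell-d/z$, the first claim follows.

The two-point distribution has mean 1, so $\langle g\rangle_z-1$ is its average of the function $y\mapsto g(y)+y-2$. By the first claim this average is at least $(4/r^2-2)\langle d\rangle_z$, which gives the lower bound on $\rho^*$. As $z\to1$ we have $\ell/d\to4/r^2$, and thus $(g+z-2)/d\to4/r^2-1$. Letting $z\uparrow1$ in (3) gives the upper bound.

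(c) The first claim follows from (a). For the second, write
$$(1+z)\psi(z)=\frac{4\cosh^2s}{\cosh^2(rs)}\cdot\frac{(\theta-1)z+1}{z+1}.$$
Both factors are positive and nondecreasing for $z\ge1$, because $r\le1$ and $\theta\ge2$.

(d) By (b), $h\ge(4/r^2-1-\theta+z)d\ge(z-1)d$. For $z\le1$ this gives $\psi-\theta=h+1-z\ge(1-z)q\ge0$.

Next, put $A=r\tau+\frac{r^2}2(3\tau^2-1)$. Differentiation gives $zq'=-r\tau q$ and $z^2q''=Aq$. Hence
$$\frac{z^2h''}q=\frac{2+2r\tau}z+\Big(\frac1z+\theta-1\Big)A.$$
Let $z\ge1$, so that $\tau\ge0$. If $A\ge0$, the right side is positive. If $A<0$, we use $1/z+\theta-1\le4/r^2$, and $\tau\ge r\tanh s=r\frac{z-1}{z+1}$, which holds by concavity of $\tanh$. The right side is then at least
$$\frac2z+\frac{4A}{r^2}\ \ge\ \frac2z+4\,\frac{z-1}{z+1}-2\ =\ \frac{2(z-1)^2}{z(z+1)}\ \ge\ 0 .$$

(e) We must show $A\le0$, that is, $2\tau/r\le1-3\tau^2$. For $z\in[1,2]$ we have $0\le\tau\le\tanh s\le\frac13$ and $\ell\le\frac12$. By (11), $(2\tau/r)^2\le(1-\tau^2)/2$. Finally,
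$$(1-3\tau^2)^2-\frac{1-\tau^2}2=\frac{(1-9\tau^2)(1-2\tau^2)}2\ge0 .$$
This completes the proof. ∎

### C.2 Proof of Lemma 5

All the $\lambda_i^*$ are equal, so each rival contest has equal biases. For a rival contest $C$ between $i$ and $k$, let $\gamma_C=\lambda_i+\lambda_k>0$. If $C$ is regular, Lemma 9(a) shows that it receives effort
$$R_C\,q(\lambda_k/\lambda_i)\Big(\frac1{\lambda_i}+\frac1{\lambda_k}\Big)\ge\frac{4R_C}{\gamma_C}.$$
The same lower bound holds for a degenerate contest by Lemma 1.

Summing over the rival contests, we have $\sum R_C=\beta_jB$. By (2),
$$\sum R_C\gamma_C=\sum_i\lambda_i\,\beta_jB\,\frac{2T_i}T\le\frac{4\beta_jB^2}T .$$
The Cauchy–Schwarz inequality now gives $F\ge4(\sum R_C)^2/\sum R_C\gamma_C\ge\beta_jT$. ∎

### C.3 Proof of Lemma 6

Here $\lambda_1^*=B/T_1$, and $\lambda_i^*=B/T_{-1}$ for $i\ge2$. Every rival contest invites contestant 1. Those on the pair $\{1,i\}$ have total prize $\beta_jBw_i$ and bias ratio $\lambda_1^*:\lambda_i^*$.

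**Case $\lambda_1=0$.** All rival contests are degenerate, so $v_i=\lambda_i/\lambda_i^*>0$ for $i\ge2$. By (2), $\sum_{i\ge2}w_iv_i\le2$. By Lemma 1 and Jensen's inequality, contestant 1 alone gives the rivals at least
$$4\beta_jT_1\sum_{i\ge2}\frac{w_i}{v_i}\ge2\beta_jT_1\ge\beta_jT .$$

**Case $\lambda_1>0$.** A rival contest on $\{1,i\}$ is regular if $z_i>0$. It is degenerate if $z_i=0$, which requires $r=1$. In both cases Lemma 1 gives
$$q_C=q(z_i),\qquad x_{1,C}\ge\frac{R_C\,q(z_i)}{u\lambda_1^*},\qquad x_{i,C}\ge\frac{R_C\,g(z_i)}{u\lambda_i^*}.$$
Summing over the rival contests gives (6). Contestant $i\ge2$ spends at least $\beta_jT_ig(z_i)/u$ in these contests, so $\beta_jg(z_i)\le u$.

We have $\lambda_1T_1=Bu$ and $\sum_{i\ge2}\lambda_iT_i=Bu\,\mathbb Ez$. Every contest inviting contestant 1 also invites someone else, so (1) gives $\mathbb Ez\ge1$. Finally, by (2),
$$BuX=\sum_CR_Cq_C\le B_j+\beta_jB\,\mathbb Eq=B(1-\beta_j\mathbb Ed).$$
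This proves (5). ∎

### C.4 Proof of Lemma 7

Define $\vec\lambda>0$ by (4), and put
$$R_i=Bw_iz_i\big(u-\beta_jg(z_i)\big)\ge0\qquad(i\ge2).$$
Then $\sum_iR_i=B(u-\beta_j\mathbb Eq)=B(1-\beta_j)=B_j$. For each $i$ with $R_i>0$, let designer $j$ hold a contest on $\{1,i\}$ with prize $R_i$ and biases balancing at $\vec\lambda$.

The equations of Lemma 2 hold, since
$$B_j+\beta_jB\,\mathbb Eq=Bu=\lambda_1T_1,\qquad R_i+\beta_jBw_iq(z_i)=Bw_iuz_i=\lambda_iT_i .$$
So the contestant equilibrium is unique and spends all effort. Its efforts are $R_Cq_C(\vec\lambda)/\lambda_i$, and summing them over the rival contests gives (6) with equality. ∎

### C.5 Proof of Lemma 8

We must show $X\,\mathbb E\psi\ge\theta$. For $n=2$ this follows from Lemma 9(c). Let $n\ge3$. By Lemma 9(b) we have $\theta\le4/r^2$, so Lemma 9(d) applies.

**Step 1: reduction to $\mathbb Ez=1$.** For $c\ge1$, let $z_i^c=\min\{z_i,c\}$ and
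$$\Phi(c)=\Big(1+\sum_iw_iz_i^c\Big)\sum_iw_i\psi(z_i^c).$$
This function is continuous. Except at finitely many points,
$$\Phi'(c)=\Big(\sum_{i:z_i>c}w_i\Big)\Big[\sum_iw_i\psi(z_i^c)+\Big(1+\sum_iw_iz_i^c\Big)\psi'(c)\Big].$$
By Lemma 9(c) and (d), $\psi(z_i^c)\ge\psi(c)$ and $\psi'(c)\le0$. So the bracket is at least $\psi(c)+(1+c)\psi'(c)$, which is nonnegative by Lemma 9(c). Thus $\Phi$ is nondecreasing, and it equals $2X\,\mathbb E\psi$ for large $c$.

Choose $c\ge1$ with $\sum_iw_iz_i^c=1$, and replace each $z_i$ by $z_i^c$. This increases neither $X\,\mathbb E\psi$ nor $\mathbb Ed$, and it leaves the coordinates below 1 unchanged. We may therefore assume that
$$\mathbb Ez=1,\qquad\beta\big(g(z_i)+\mathbb Ed\big)\le1\ \text{ whenever }z_i<1 .\tag{12}$$
It remains to prove $\mathbb Eh\ge0$.

Let $I=\{i:z_i<1\}$ and $J=\{k:z_k\ge1\}$. If $I$ is empty, all coordinates equal 1 and we are done. Otherwise put
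$$\Delta=\sum_{i\in I}w_i(1-z_i)=\sum_{k\in J}w_k(z_k-1)>0,\qquad W=\sum_{k\in J}w_k .$$
Every weight is at least $w$, so $0<W\le1-w$.

**Step 2: $\langle h\rangle_{z_i}\ge0$ for each $i\in I$.** We first show that $z_i$ satisfies the constraint defining $Z$. Let $\Delta_i=w(1-z_i)\le\Delta$, and put
$$z_k'=1+(z_k-1)\frac{\Delta_i}\Delta\in[1,z_k]\qquad(k\in J).$$
Then $\sum_{k\in J}w_k(z_k'-1)=\Delta_i\le w$. As $w_k\ge w$, each $z_k'$ lies in $[1,2]$.

Apply Jensen's inequality to $d$ on $[1,2]$, using Lemma 9(e) and placing the extra weight $1-w-W$ at the point 1, where $d$ vanishes. Since $d$ increases on $[1,\infty)$, we obtain
$$\sum_{k\in J}w_kd(z_k)\ge\sum_{k\in J}w_kd(z_k')\ge(1-w)\,d\Big(1+\frac{\Delta_i}{1-w}\Big)=(1-w)\,d(z_i^+).$$
Adding $w_id(z_i)\ge w\,d(z_i)$ gives $\mathbb Ed\ge\langle d\rangle_{z_i}$. By (12), $\beta(g(z_i)+\langle d\rangle_{z_i})\le1$.

If $z_i>0$, this says that $z_i\in Z$. Since $\theta\le\rho^*$, definition (3) gives
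$$\langle h\rangle_{z_i}=\langle g\rangle_{z_i}-1-(\theta-1)\langle d\rangle_{z_i}\ge0 .$$
If $z_i=0$, then $r=1$ and $Z=(0,1)$, and the same inequality follows by continuity.

**Step 3: summation.** Since $h$ is convex on $[1,\infty)$ and $h(1)=0$, the slope $\sigma(y)=h(y)/(y-1)$ is nondecreasing for $y>1$. Put $\bar y=1+\Delta/W$. Then $\bar y\ge z_i^+$ for all $i\in I$. By Step 2,
$$h(z_i)\ge-\frac{1-w}w\,h(z_i^+)=-(1-z_i)\,\sigma(z_i^+)\ge-(1-z_i)\,\sigma(\bar y).$$
Hence $\sum_{i\in I}w_ih(z_i)\ge-\Delta\,\sigma(\bar y)=-Wh(\bar y)$. Jensen's inequality gives $\sum_{k\in J}w_kh(z_k)\ge Wh(\bar y)$. Adding the two bounds yields $\mathbb Eh\ge0$. ∎

### C.6 Proof of Theorem 2

The bounds on $\rho^*$ are in Lemma 9(b). By Theorem 1, only canonical profiles need to be considered.

**Sufficiency.** Assume $n=2$, or $n\ge3$ and $\rho\le\rho^*$. Let designer $j$ deviate from a canonical profile. We show that $F\ge\beta_jT$ in every resulting contestant equilibrium. By Lemmas 5 and 6, we may assume that contestant 1 is dominant and $\lambda_1>0$.

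Put $t=T/T_{-1}>2$ and $\theta=\max\{\rho,2\}$. Then $(1-\beta_j)t\le\theta\le t$. If $n\ge3$, we also have $\theta\le\rho^*$, because $\rho^*\ge3$. By (5),
$$\beta_jg(z_i)\le u\le uX\le1-\beta_j\mathbb Ed .$$
As $\beta\le\beta_j$, Lemma 8 applies. Using it together with $X\ge1$, we get
$$\begin{aligned}
X\big((t-1)\mathbb Eq+\mathbb Eg\big)&=X(t-\theta)\mathbb Eq+X\big(\mathbb Eg+(\theta-1)\mathbb Eq\big)\\
&\ge(t-\theta)\mathbb Eq+\theta\\
&=t-(t-\theta)\mathbb Ed\\
&\ge t(1-\beta_j\mathbb Ed)\ \ge\ tuX .
\end{aligned}$$
Multiplying by $T_{-1}/X$ gives $T_1\mathbb Eq+T_{-1}\mathbb Eg\ge uT$. By (6), $F\ge\beta_jT$.

**Necessity.** Assume $n\ge3$ and $\rho>\rho^*$. Then $T/T_{-1}>3$, so contestant 1 is dominant. By (3), there is $z\in Z$ with
$$\langle g\rangle_z-1<(\rho-1)\langle d\rangle_z .$$
Set $z_n=z$, and $z_i=z^+$ for $2\le i<n$. Then $\mathbb E\varphi=\langle\varphi\rangle_z$ for every $\varphi$, and in particular $\mathbb Ez=1$. Since $z\in Z$ and $g$ is decreasing, Lemma 7 applies to designer 1, with $u=1-\beta\,\mathbb Ed$.

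Using $T_1-\beta T=(\rho-1)T_{-1}$, we find
$$T_1\mathbb Eq+T_{-1}\mathbb Eg-uT=T_{-1}\big(\mathbb Eg-1-(\rho-1)\mathbb Ed\big)<0 .$$
So $F<\beta T$, and designer 1 gets $T-F>B_1T/B$. Hence no canonical profile is an equilibrium. ∎

### C.7 Proof of Theorem 3

Write $z=1-2\delta$ with $0<\delta<\frac12$, so that $z^+=1+2\nu\delta$. For $r=1$,
$$g(z)=\frac1{(1-\delta)^2},\qquad d(z)=\frac{\delta^2}{(1-\delta)^2},\qquad d(z^+)=\frac{\nu^2\delta^2}{(1+\nu\delta)^2}.$$
Thus $z\in Z$ is equivalent to (8).

By Lemma 9(b), $g(y)+y-2=(y+2)d(y)$. The numbers $w\,d(z)$ and $(1-w)d(z^+)$ are in the ratio $(1+\nu\delta)^2:\nu(1-\delta)^2$. Hence
$$1+\frac{\langle g\rangle_z-1}{\langle d\rangle_z}
=4-2\delta\,\frac{(1+\nu\delta)^2-\nu^2(1-\delta)^2}{(1+\nu\delta)^2+\nu(1-\delta)^2}
=\frac{4-2(1-\nu)\delta}{1+\nu\delta^2}.$$
Since $0<\nu\le1$, this expression decreases in $\delta$. The formula for $\rho^*$ follows.

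*Part 1.* There is no equilibrium exactly when some $\delta\in(0,\frac12]$ satisfies both (8) and $4-2(1-\nu)\delta<\rho(1+\nu\delta^2)$. After clearing denominators, these are univariate polynomial inequalities of degree at most four. Their solvability is decidable in polynomial time by real root isolation.

*Part 2.* The value of the expression at $\delta=\frac12$ is $\rho_0=(12-8w)/(4-3w)$. So $\rho^*\ge\rho_0$, with equality for all sufficiently small $\beta$. If $T/T_{-1}\le\rho_0$, then $\rho\le\rho^*$ for all budgets. If $T/T_{-1}>\rho_0$, then $\rho=(1-\beta)T/T_{-1}>\rho_0=\rho^*$ for all sufficiently small $\beta$.

*Part 3.* If $T_1\le\frac23T$, then $T/T_{-1}\le3<\rho_0$. If $T_1=cT$ with $c>\frac23$, then $T/T_{-1}=1/(1-c)>3$. For $n\ge3$ we can make $w$ arbitrarily small, and $\rho_0\to3$ as $w\to0$. Part 2 then gives an instance without equilibrium. ∎

## D Missing Proofs in Section 6

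### D.1 Proof of Theorem 4

**Upper bound.** Write $b=\beta_j$ and $a_0=(5b-1)/4\le b$. Since $1-a_0=\frac54B_j/B$, it suffices to show $F\ge a_0T$. This is trivial if $b\le\frac15$. By Lemmas 5 and 6, we may therefore assume that $b>\frac15$, contestant 1 is dominant, and $\lambda_1>0$.

Put $a=b\,\mathbb Eq/u$ and $a'=b\,\mathbb Eg/u$. By (6),
$$F\ge T_{-1}(a+a')+(T_1-T_{-1})\,a .$$
Let $y_i=2/(1+z_i)$. Lemma 9(a) gives $q(z_i)\ge y_i(2-y_i)$ and $g(z_i)\ge y_i^2$. Jensen's inequality gives $\sum_iw_iy_i\ge1/X$. Since $uX\le1$ by (5),
$$a+a'\ge\frac{2b}{uX}\ge2b\ge2a_0 .$$
So it is enough to prove $a\ge a_0$. By (5),
$$1\le X\le a+\frac{1-b}u.\tag{13}$$
If $u\ge\frac45$, this gives $a\ge1-\frac54(1-b)=a_0$.

Suppose instead that $u<\frac45$, and put $Y=\sqrt{4/(5b)}<2$. By (5), $y_i^2\le g(z_i)\le u/b<Y^2$. Hence $q(z_i)\ge(2-Y)y_i$, and so
$$X\,\mathbb Eq\ge2-Y .$$
If $a<a_0$, then (13) and $\mathbb Eq=au/b$ give
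$$X\,\mathbb Eq\le\frac{a\,(au+1-b)}b<\frac{a_0\,(\frac45a_0+1-b)}b=a_0Y^2=1-\frac{Y^2}4\le2-Y .$$
This is a contradiction. Thus $a\ge a_0$.

**Tightness.** Let $r=1$ and $0<\eta<\frac12$. Take budgets $(4,1)$ and total efforts $(1/\eta,\,1-\eta,\,\eta)$, so that $\beta_1=\frac15$ and $T_{-1}=1$. Put $z_2=\eta$ and $z_3=(1-\eta+\eta^2)/\eta$.

Then $\mathbb Ez=1$. Since $g\le4$ and $d\le1$, Lemma 7 applies to designer 1, with $u\ge\frac45$. Also $\mathbb Eq\le4\eta+\eta=5\eta$. Therefore $F\le\frac14(5+4)=\frac94$.

Designer 1 thus gets at least $T-\frac94$, compared with her canonical utility $\frac45T$. As $\eta\to0$ we have $T\to\infty$, and the ratio tends to $5/4$. ∎
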